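\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MCM}{MCM}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\add}{add}
\newcommand{\m}{\mathfrak m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\ol}{\overline}

\begin{document}

\title[Finiteness of rigid modules]{Finiteness of rigid Cohen-Macaulay modules and non-commutative crepant resolutions of bounded rank}
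\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 13D07, 16G30, 16G50}
\keywords{Rigid modules, maximal Cohen-Macaulay modules, modifying modules, non-commutative crepant resolutions}

\begin{abstract}
Dao and Shipman asked whether a local ring has only finitely many rigid maximal Cohen-Macaulay modules of each multiplicity. We prove this for complete equicharacteristic Cohen-Macaulay rings with perfect residue field whose singular locus has dimension at most one. This covers isolated singularities of every dimension and normal threefold singularities, without a grading and in any characteristic. For normal rings of arbitrary dimension we obtain the same conclusion for modules with Cohen-Macaulay endomorphism ring, and we show that only finitely many generators of a given rank define non-commutative crepant resolutions. We also settle the question for all Artin algebras.
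\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a Cohen-Macaulay local ring and modules are finitely generated. We write $\MCM(R)$ for the category of maximal Cohen-Macaulay $R$-modules, and we always count modules up to isomorphism.

\begin{dfn}
A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. A module $M\in\MCM(R)$ is \emph{modifying} if $\End_R(M)\in \MCM(R)$.
\end{dfn}

Cluster tilting modules and non-commutative crepant resolutions are built from such modules, see \cite{DH,IW,V}. Even a quotient singularity may have infinitely many indecomposable ones \cite{IY}, so it is natural to fix the multiplicity before counting.

Over a finite dimensional algebra over an algebraically closed field, a rigid module has an open orbit in the variety of modules \cite{Ga}. Hence there are finitely many of each dimension. Dao and Shipman found an analogue for graded rings.

\begin{thm}[\cite{DS}]\label{DS}
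Let $A$ be a finitely generated positively graded commutative algebra over an algebraically closed field, with an isolated singularity. Up to shift, there are only finitely many indecomposable rigid graded maximal Cohen-Macaulay $A$-modules of a given multiplicity.
\end{thm}

Using \cite{KMV} they obtained a similar statement for certain completions of graded rings, and they raised the problem of proving finiteness over an arbitrary local ring. Related finiteness theorems are due to Eisele \cite{Ei}, for rigid lattices over $p$-adic orders in separable algebras, and to Nasseh and Sather-Wagstaff \cite{NS}, for semidualizing modules.

Without a grading, the module structures on a free module over a Noether normalization form an infinite dimensional space. If the singularity is not isolated, one cannot get around this by working modulo a fixed power of the maximal ideal (Example \ref{xy}). Our first result deals with both difficulties; see Theorem \ref{mainRigid}.

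\begin{thmA}
Let $R$ be a Cohen-Macaulay local ring which contains a field and has perfect residue field. Put $s=\dim\Sing \widehat R$ and fix an integer $e$.
\begin{enumerate}
\item If $s\le1$, there are only finitely many rigid $M\in\MCM(R)$ of multiplicity $e$.
\item For arbitrary $s$, there are only finitely many rigid $M\in\MCM(R)$ of multiplicity $e$ such that either $\depth\End_R(M)\ge s+2$, or $\Ext^i_R(M,M)=0$ for $1\le i\le s$.
\end{enumerate}
\end{thmA}

Part (1) answers the question of Dao and Shipman for all isolated singularities, reduced surfaces and normal threefolds in this class of rings. When $\widehat R$ is normal, part (2) applies to every rigid modifying module, in every dimension. We also treat all Artinian rings (Corollary \ref{artin}) and a class of rings of mixed characteristic (Theorem \ref{mainRelative}). We do not settle the question in full: in particular, we do not know whether the extra conditions in (2) can be removed.

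Modifying modules need not be rigid when $R$ is singular in codimension two. For them we prove the following, see Theorem \ref{mainModifying} and Corollary \ref{nccr}.

\begin{thmB}
Let $R$ be a complete normal Cohen-Macaulay local ring of dimension at least $3$, which contains a field and has perfect residue field.
\begin{enumerate}
\item Only finitely many modifying modules in $\MCM(R)$ have prescribed localizations at the primes of height at most two.
\item For each $r$, only finitely many reflexive modules $M$ of rank $r$ with a free summand are such that $\End_R(M)$ is a non-commutative crepant resolution.
\end{enumerate}
\end{thmB}

Our point of departure is the argument of Dao and Huneke in \cite[Proposition 4.3]{DH}. They study a rigid module by cutting with a well chosen hyperplane $\pi=0$ and lifting endomorphisms, and then idempotents, from the section. Their section has finite Cohen-Macaulay type. Ours only has an isolated singularity, but lifting idempotents still places all modules of a given multiplicity in one family of finite type over $k[[\pi]]$. Rigidity and de Jong's alterations then leave finitely many possibilities. The method for annihilating $\Ext$ in Section \ref{relative} is familiar from work on the first Brauer-Thrall conjecture, see \cite{PR} and \cite[Chapter 15]{LW}.

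Section \ref{notation} fixes notation and states the results we quote. Section \ref{families} gives a finiteness criterion for families over a discrete valuation ring. In Section \ref{relative} we apply it to one-parameter deformations of isolated singularities. Theorems A and B are proved in Section \ref{sections}.

\section{Notations and preliminary results}\label{notation}

For $M\in\MCM(R)$, the multiplicity and the number of generators satisfy $\mu(M)\le e(M)\le\mu(M)e(R)$. So bounding one is the same as bounding the other.

\subsection{Families}\label{fam}
Let $V$ be a complete discrete valuation ring (DVR) with uniformizer $\pi$ and fraction field $K$. A \emph{finite extension} of $V$ is the valuation ring of a finite field extension of $K$. It is a complete DVR, finite and free over $V$.

Let $T=V[[x_1,\dots,x_c]]$ with $c\ge0$, and let $\Lambda$ be a module-finite $T$-algebra. We write $x=(x_1,\dots,x_c)$ and $x^{[2]}=(x_1^2,\dots,x_c^2)$. For a Noetherian $V$-algebra $B$ and a $T$-module $P$, put
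$$T_B=B[[x_1,\dots,x_c]],\qquad P_B=P\otimes_TT_B.$$
A \emph{family} over $B$ is a $\Lambda_B$-module $\cM$ which, as a $T_B$-module, is a direct summand of $P_B$ for some finitely generated $T$-module $P$. It is a \emph{projective family} if it is projective over $T_B$. For a $V$-algebra map $f\colon B\to C$ we write $f^*\cM$ or $\cM_C$ for $\cM\otimes_{T_B}T_C$. A \emph{point} of $B$ is a $V$-algebra map $p\colon B\to V$, and the $\Lambda$-module $p^*\cM$ is the \emph{fibre} at $p$.

\begin{lem}\label{lengths}
Let $M,N$ be $\Lambda$-modules such that $\ell_V(Z\otimes_\Lambda M)=\ell_V(Z\otimes_\Lambda N)$ for all right $\Lambda$-modules $Z$ of finite length. Then $M\cong N$.
\end{lem}

\begin{proof}
Let $\mathfrak n$ be the maximal ideal of $T$. By Matlis duality, $\Hom_\Lambda(M,Y)$ and $\Hom_\Lambda(N,Y)$ have the same length whenever $Y$ has finite length. Over an Artin algebra these lengths determine a module \cite{Bo}, so $M/\mathfrak n^jM\cong N/\mathfrak n^jN$ for all $j$. This implies $M\cong N$ by \cite{Gu}.
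\end{proof}

We also use that two modules over a Noetherian local ring are isomorphic if they become so over a flat Noetherian local extension \cite[2.5.8]{EGA}.

\subsection{Alterations}
We need the following consequence of de Jong's theorem.

\begin{thm}[{\cite[6.5 and 2.16]{dJ}}]\label{deJong}
Let $X$ be an integral affine scheme, flat and of finite type over $V$. There are a finite extension $V_1$ of $V$ with uniformizer $\pi_1$, an integral $V_1$-scheme $X_1$, and a proper, surjective, generically finite $V$-morphism $X_1\to X$ with the following property. The special fibre of $X_1$ is covered by finitely many affine open subsets of $X_1$, each smooth over a ring of the form
$$V_1[t_1,\dots,t_r]/(t_1\cdots t_r-\pi_1).$$
\end{thm}

\subsection{Depth and hyperplane sections}
Let $y\in\m$ be a nonzerodivisor of the local ring $(R,\m)$, and let bars denote reduction modulo $y$. For $M,N\in\MCM(R)$ we have $\Ext^i_R(M,\ol N)=\Ext^i_{\ol R}(\ol M,\ol N)$. This gives exact sequences
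\begin{equation}\label{cut}
0\to \ol{\Ext^i_R(M,N)}\to\Ext^i_{\ol R}(\ol M,\ol N)\to(0:_{\Ext^{i+1}_R(M,N)}y)\to0 .
\end{equation}
The next lemma is a standard variant of \cite[Lemma 3.3]{DH}.

\begin{lem}\label{depth}
If $M\in\MCM(R)$ and $\depth\End_R(M)\ge3$, then $H^0_\m(\Ext^1_R(M,M))=0$.
\end{lem}

\begin{proof}
Let $0\to M_1\to R^a\to M\to0$ be exact, and let $I$ be the image of $M^a\to\Hom_R(M_1,M)$. The kernel of this map is $\End_R(M)$ and its cokernel is $\Ext^1_R(M,M)$. Since $\depth M\ge2$, we get injections $H^0_\m(\Ext^1_R(M,M))\to H^1_\m(I)\to H^2_\m(\End_R(M))=0$.
\end{proof}

\section{Rigid modules in families over a discrete valuation ring}\label{families}

In this section we show that a family of finite type has only finitely many rigid fibres. The notation is that of \ref{fam}. We begin by lifting all points to finitely many smooth algebras, in the spirit of N\'eron's smoothening.

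\begin{prop}\label{charts}
Let $B$ be a $V$-algebra of finite type. There are finitely many $V$-algebra maps $B\to C_j$, with $C_j$ smooth over a finite extension $V_j$ of $V$, such that the following holds. For each point $p$ of $B$ there are an index $j$, a finite extension $V'$ of $V_j$, and a $V_j$-algebra map $C_j\to V'$ whose composite with $B\to C_j$ is $p$.
\end{prop}

\begin{proof}
We use induction on $\dim B[1/\pi]$; if this ring is zero there are no points. The kernel of a point contains a minimal prime and does not contain $\pi$. So we may assume that $B$ is a domain, flat over $V$. Apply Theorem \ref{deJong} to $X=\Spec B$. There is $0\ne b\in B$ such that $X_1\to X$ is finite and free, of degree $\delta\geq1$ say, over $B[1/(\pi b)]$. Points with $p(b)=0$ are points of $B/(b)$, and are covered by induction.

Let $N=\delta!$ and $V_2=V_1[\pi_2]/(\pi_2^N-\pi_1)$. Suppose $p(b)\ne0$. Then the $K$-point defined by $p$ lifts to a point of $X_1$ with values in a field $L$ such that $[L:K]\le\delta$. By properness it extends to the valuation ring $V_L$, which contains $V_1$. The image of $\Spec V_L$ lies in one of the affine open sets $\Spec D$ of Theorem \ref{deJong}.

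Let $V'$ be a finite extension of $V_1$ containing $V_L$ and $V_2$. The ramification index of $V_L$ over $V_1$ divides $N$. Hence the image of $t_i$ in $V'$ is a unit times $\pi_2^{a_i}$, where the $a_i$ are non-negative integers with sum $N$. The product of these units is $1$. Thus $D\to V'$ factors through the base change of $D$ along
$$V_1[t_1,\dots,t_r]/(t_1\cdots t_r-\pi_1)\longrightarrow V_2[w_1,\dots,w_r]/(w_1\cdots w_r-1),\qquad t_i\mapsto\pi_2^{a_i}w_i .$$
This base change is smooth over $V_2$, and there are finitely many choices for $D$ and the $a_i$.
\end{proof}

\begin{dfn}\label{stationary}
Let $\cM$ be a family over $B$ and let $p$ be a point with fibre $M$. We call $p$ \emph{stationary} if $f^*\cM\cong M_{V'[[u]]}$ whenever $V'$ is a finite extension of $V$, $u=u_1,\dots,u_m$ are variables, and $f\colon B\to V'[[u]]$ is a $V$-algebra map congruent to $p$ modulo $(u)$.
\end{dfn}

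\begin{prop}\label{criterion}
If $B$ is of finite type over $V$, then only finitely many modules occur as fibres of $\cM$ at stationary points.
\end{prop}

\begin{proof}
Let $p$ be stationary with fibre $M$, and choose $C=C_j\to V'$ as in Proposition \ref{charts}. By smoothness, the completion of $C\otimes_{V_j}V'$ along the kernel of its map to $V'$ is a power series ring $V'[[u]]$. Let $W$ be the localization of $V'[[u]]$ at the prime generated by a uniformizer of $V'$. This is a DVR which is flat over $C$. Hence its maximal ideal contracts to a minimal prime $\eta$ of $\pi C$, and $C_\eta\to W$ is a flat local map of DVRs.

Let $Z$ be a right $\Lambda$-module of finite length. Then $F=Z\otimes_\Lambda\cM_C$ is a finitely generated $C$-module killed by a power of $\pi$. Since $p$ is stationary,
$$F\otimes_CW\cong(Z\otimes_\Lambda M)\otimes_VW .$$
Take lengths over $W$ and divide by the length of $W/\pi W$. We obtain
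$$\ell_V(Z\otimes_\Lambda M)=\frac{\ell_{C_\eta}(F_\eta)}{\ell_{C_\eta}(C_\eta/\pi C_\eta)} .$$
The right side depends only on $Z$ and the pair $(j,\eta)$. By Lemma \ref{lengths}, this pair determines $M$. There are finitely many such pairs.
\end{proof}

To recognize stationary points, let $f$ be as in Definition \ref{stationary}. Put $\cN=f^*\cM$ and $M'=M_{V'}=\cN/(u)\cN$. As a $T_{V'}[[u]]$-module, $\cN$ is a summand of some $P_{V'}[[u]]$. So its associated graded module for the $(u)$-adic filtration is $M'[u]$, and there are exact sequences of $\Lambda_{V'}$-modules
\begin{equation}\label{steps}
0\to (M')^{r_n}\to\cN/(u)^{n+1}\cN\to\cN/(u)^n\cN\to0\qquad(n\ge1).
\end{equation}

\begin{lem}\label{lift}
Suppose that for all $f$ and $n$, every $\Lambda_{V'}$-linear map $M'\to\cN/(u)^n\cN$ lifts along \eqref{steps}. Then $p$ is stationary. In particular, $p$ is stationary if its fibre is rigid.
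\end{lem}

\begin{proof}
Lift the identity of $M'$ step by step. Since $\cN$ is $(u)$-adically complete, we get a map $M'\to\cN$. Its extension $M'[[u]]\to\cN$ is bijective on associated graded modules, hence bijective. The obstructions to lifting lie in direct sums of copies of $\Ext^1_{\Lambda_{V'}}(M',M')=\Ext^1_\Lambda(M,M)\otimes_VV'$, which gives the last claim.
\end{proof}

When $c=0$ there is an obvious family to which this applies.

\begin{construct}\label{matrices}
Let $\Lambda=V\langle y_1,\dots,y_a\rangle/(g_1,\dots,g_b)$ be a module-finite $V$-algebra, and let $P$ be the cokernel of a square matrix $D$ over $V$. Let $B$ be generated over $V$ by the entries of square matrices $Y_i,Y_i',Z_j$ subject to the relations
$$Y_iD=DY_i',\qquad g_j(Y_1,\dots,Y_a)=DZ_j .$$
The $Y_i$ make $P\otimes_VB$ a family over $B$. Every $\Lambda$-module with underlying $V$-module $P$ is one of its fibres.
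\end{construct}

\begin{cor}\label{artin}
A module-finite $V$-algebra has only finitely many rigid modules with a given underlying $V$-module. Consequently, an Artin algebra has only finitely many rigid modules of each length.
\end{cor}

\begin{proof}
The first statement follows from \ref{criterion}, \ref{lift} and \ref{matrices}. By the Cohen structure theorem, a connected Artin algebra is module-finite over some complete DVR $V$. A bound on the length leaves finitely many possibilities for the underlying $V$-module.
\end{proof}

\section{One-parameter deformations of isolated singularities}\label{relative}

Our aim here is to construct a family of finite type which contains all maximal Cohen-Macaulay modules of a given size. Throughout the section, $V$ has perfect residue field $k$, and $(R,\m)$ is a complete Cohen-Macaulay local ring of dimension $c+1$. We assume:
\begin{quote}
$R$ is a flat local $V$-algebra with residue field $k$, and $R/\pi R$ is regular on its punctured spectrum.
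\end{quote}
Mixed characteristic is allowed. We shall prove:

\begin{thm}\label{mainRelative}
\begin{enumerate}
\item There are only finitely many rigid modules in $\MCM(R)$ of each multiplicity.
\item Let $\cF\subseteq\MCM(R)$ be a collection of modules whose localizations at each non-maximal prime are isomorphic to one another. If $H^0_\m(\Ext^1_R(M,M))=0$ for all $M\in\cF$, then $\cF$ is finite.
\end{enumerate}
\end{thm}

We first choose a suitable Noether normalization.

\begin{construct}\label{parameters}
Write $R=V[[z]]/I$, where $z$ is a finite set of variables and $I$ has height $h$. Let $J\subseteq R$ be generated by the $h\times h$ minors of the Jacobian matrix of $I$ with respect to $z$. By the Jacobian criterion for $R/\pi R$, the ideal $J+(\pi)$ contains a power of $\m$. Choose $x_1,\dots,x_c\in J\cap\m$ such that $\pi,x_1,\dots,x_c$ is a system of parameters.

The ring $R^e=R\widehat\otimes_VR=V[[z,z']]/(I(z),I(z'))$ is Cohen-Macaulay of dimension $2c+1$, and flat over both copies of $R$. Regard $R$ as an $R^e$-module by multiplication, and take an exact sequence
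\begin{equation}\label{bimodule}
0\to\Omega\to F_{c-1}\to\dots\to F_0\to R\to0
\end{equation}
with the $F_i$ finite and free over $R^e$. If $c=0$, put $\Omega=R$.

Let $Q$ be a prime of $R^e$ not containing $J\otimes1$. If $R_Q=0$, then $\Omega_Q$ is free. Otherwise $Q$ does not contain $1\otimes J$ either, so $R^e_Q$ is regular by the Jacobian criterion. The module $R_Q$ is then Cohen-Macaulay of codimension $c$ over a regular ring, and again $\Omega_Q$ is free. It follows that a power of $J\otimes1$ kills $\Ext^1_{R^e}(\Omega,\Omega')$, where $\Omega'$ is a syzygy of $\Omega$. After replacing the $x_i$ by powers, we may assume that \emph{multiplication by each $x_i\otimes1$ on $\Omega$ factors through a free $R^e$-module.}

Now $R$ is finite and free over $T=V[[x_1,\dots,x_c]]$, and $\MCM(R)$ consists of the $R$-modules which are free over $T$. We use the terminology of \ref{fam} with $\Lambda=R$.
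\end{construct}

Let $B$ be a $V$-algebra of finite type. Then $R_B$ is the $x$-adic completion of the Noetherian ring $R\otimes_VB$, so it is flat over this ring. Let $L$ be an $R_B$-module which is killed by a power of $x$ and is finitely generated projective over $B$. All terms of \eqref{bimodule} are flat over the second copy of $R$, and $R^e\otimes_RL=R\otimes_VL$ is projective over $R\otimes_VB$. Therefore
$$\Omega(L)=R_B\otimes_{R\otimes_VB}(\Omega\otimes_RL)$$
is a $c$-th syzygy of $L$ over $R_B$. Its formation commutes with change of $B$, and multiplication by each $x_i$ on it factors through a projective module. In particular,
\begin{equation}\label{kill}
x\Ext^{c+1}_{R_B}(L,-)=0 .
\end{equation}

Part (2) of the next lemma is a relative form of Maranda's theorem.

\begin{lem}\label{maranda}
Let $X$ be a projective family over a $V$-algebra $B$ of finite type.
\begin{enumerate}
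\item $x\Ext^1_{R_B}(X,Y)=0$ for every finitely generated $R_B$-module $Y$.
\item If $Y$ is also a projective family, every homomorphism $X/x^{[2]}X\to Y/x^{[2]}Y$ agrees modulo $x$ with a homomorphism $X\to Y$. If the former is an isomorphism, so is the latter.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $X_i=X/(x_1^{a_1},\dots,x_i^{a_i})X$. We show by descending induction on $i$ that $x$ kills $\Ext^{i+1}(X_i,Y)$ for all positive exponents. For $i=c$ this is \eqref{kill}. Let $E=\Ext^i(X_{i-1},Y)$. Since $x_i$ is regular on $X_{i-1}$, the module $E/x_i^{a_i}E$ embeds in $\Ext^{i+1}(X_i,Y)$. So $xE\subseteq\bigcap_a x_i^aE$. This is zero because $x_i$ lies in the Jacobson radical of $R_B$.

(2) Put $Y_i=Y/(x_1^2,\dots,x_i^2)Y$. There is a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
0&\to&Y_{i-1}&\xrightarrow{x_i^2}&Y_{i-1}&\to&Y_i&\to&0\\
&&\downarrow{\scriptstyle x_i}&&\|&&\downarrow\\
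0&\to&Y_{i-1}&\xrightarrow{x_i}&Y_{i-1}&\to&Y_{i-1}/x_iY_{i-1}&\to&0 .
\end{array}$$
Given $X\to Y_i$, the obstruction to lifting its reduction modulo $x_i$ to $Y_{i-1}$ lies in $x_i\Ext^1(X,Y_{i-1})=0$. Applying this for $i=c,\dots,1$ gives the required map. A map of finite projective $T_B$-modules which is bijective modulo $x$ is bijective.
\end{proof}

The following splitting argument is known; compare \cite{Ta}.

\begin{lem}\label{summand}
If $M\in\MCM(R)$ has rank $n$ over $T$, then $M$ is a direct summand of $\Omega(M/xM)\oplus R^n$.
\end{lem}

\begin{proof}
Let $M_i=M/(x_1,\dots,x_i)M$, and write $\Omega^j$ for a $j$-th syzygy over $R$. The mapping cone of $x_{i+1}$ on a free resolution of $M_i$ resolves $M_{i+1}$. It gives an exact sequence
$$0\to\Omega^{i+1}M_i\to\Omega^{i+1}M_{i+1}\to\Omega^iM_i\to0$$
whose class is a multiple of $x_{i+1}$. Since $\Omega^iM_i\in\MCM(R)$, the sequence splits by Lemma \ref{maranda}(1). So, up to free summands, $M$ is a summand of $\Omega^cM_c$. The claim follows from Schanuel's lemma and the Krull-Schmidt theorem.
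\end{proof}

\begin{prop}\label{bounded}
For each $n$ there is a projective family $\cM$ over a $V$-algebra $B$ of finite type such that every $M\in\MCM(R)$ of rank $n$ over $T$ is a fibre of $\cM$.
\end{prop}

\begin{proof}
Apply Construction \ref{matrices} to the algebra $R/xR$ and $P=V^n$. We get a module $L$ over $R/xR\otimes_VB_0$, free over a $V$-algebra $B_0$ of finite type. Put $X=\Omega(L)\oplus R_{B_0}^n$. Since $L$ has projective dimension at most $c$ over $T_{B_0}$, this is a projective family.

The module $X/x^{[2]}X$ is finite projective over $B_0$. Hence its $R$-linear idempotent endomorphisms are represented by a $B_0$-algebra $B$ of finite type. By Lemma \ref{maranda}(2), the universal idempotent agrees modulo $x$ with some $\varphi\in\End_{R_B}(X_B)$. Then $(\varphi^2-\varphi)X_B\subseteq xX_B$. The iteration $\varphi\mapsto3\varphi^2-2\varphi^3$ therefore converges $x$-adically to an $R_B$-linear idempotent $\varepsilon$ which agrees with $\varphi$ modulo $x$. Let $\cM=\varepsilon X_B$.

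Given $M$, choose a point $p_0$ of $B_0$ with $p_0^*L\cong M/xM$. By Lemma \ref{summand} there is an idempotent endomorphism $\varepsilon_M$ of $p_0^*X$ with image $M$. Its reduction modulo $x^{[2]}$ extends $p_0$ to a point $p$ of $B$. The idempotents $p^*\varepsilon$ and $\varepsilon_M$ agree modulo $x$. So $\varepsilon_M$ induces a map $p^*\cM\to M$ which is bijective modulo $x$, hence bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainRelative}]
(1) A bound on the multiplicity bounds the rank over $T$. Apply Proposition \ref{bounded}, Lemma \ref{lift} and Proposition \ref{criterion}.

(2) The modules in $\cF$ have the same rank over $T$. Let $\cM$ and $B$ be as in Proposition \ref{bounded}, and choose for each $M\in\cF$ a point with fibre $M$. We shall replace $B$ by a quotient on which all these points are stationary.

The ring $A=(R/x^{[2]}R)\otimes_VK$ is a finite dimensional $K$-algebra, whose primes come from non-maximal primes of $R$. So the $A$-module $N=(M/x^{[2]}M)\otimes_VK$ does not depend on $M\in\cF$. The orbit of $N$ is a locally closed subscheme of the scheme of $A$-module structures on $K^{\dim N}$. The map from the general linear group onto this orbit is smooth, because the stabilizer is open in the vector space $\End_A(N)$ and hence smooth.

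Consider the vector bundle $(\cM/x^{[2]}\cM)\otimes_VK$ on $\Spec B[1/\pi]$, with its action of $A$. The inverse images of the orbit under local trivializations glue to a locally closed subscheme $O\subseteq\Spec B[1/\pi]$. Replace $\Spec B$ by the scheme-theoretic closure of $O$. The chosen points factor through this closure, since their generic points lie in $O$. Moreover, $O$ is now an open subscheme.

Let $p$ be the chosen point for $M$, and let $f\colon B\to V'[[u]]$ be as in Definition \ref{stationary}. Let $K'$ be the fraction field of $V'$, and put $C=K'[u]/(u)^{n+1}$, a $V$-algebra of finite type. As $O$ is open, $\Spec C\to\Spec B$ factors through $O$. Smoothness of the orbit map gives
$$\cM_C/x^{[2]}\cM_C\cong N\otimes_KC\cong M_C/x^{[2]}M_C .$$
By Lemma \ref{maranda}(2), $\cM_C\cong M_C$. Consequently the sequence \eqref{steps} splits after the flat base change $T_{V'}\to T_{K'}$.

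Let $E=\Ext^1_R(M,M)$. It is killed by $x$, so its $V$-torsion submodule is $H^0_\m(E)=0$. The obstruction to lifting a map along \eqref{steps} lies in $(E\otimes_VV')^{r_n}$, and we have just seen that it vanishes in $(E\otimes_VK')^{r_n}$. So it is zero. Thus $p$ is stationary by Lemma \ref{lift}, and Proposition \ref{criterion} finishes the proof.
\end{proof}

\begin{eg}\label{xy}
Let $R=k[[a,b,\pi]]/(ab)$, and for $m\geq 1$ let $M_m$ be the cokernel of $\left[\begin{smallmatrix}a&\pi^m\\0&b\end{smallmatrix}\right]$. These modules lie in $\MCM(R)$, are free of rank one on the punctured spectrum, and are distinguished by their Fitting ideals $(a,b,\pi^m)$. So the condition on $\Ext^1$ in part (2) is needed. Also $M_m/\m^jM_m$ is independent of $m$ for $m\ge j$. Hence no Artinian quotient of $R$ could replace $R/x^{[2]}R$ in the argument.
\end{eg}

\section{Hyperplane sections and non-commutative crepant resolutions}\label{sections}

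We now deduce Theorems A and B. In this section $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d$ which contains a field and has perfect residue field $k$.

Write $\widehat R=k[[z_1,\dots,z_n]]/I$. Let $k'\supseteq k$ be an uncountable algebraically closed field, and put $R'=k'[[z]]/Ik'[[z]]$. The map $R\to R'$ is flat and local with closed fibre a field. So it preserves depths and multiplicities, commutes with $\Ext$, and reflects isomorphism of modules. As $k$ is perfect, the singular loci of $\widehat R$ and $R'$ are defined by the same Jacobian ideal, and have the same dimension. In proving Theorems \ref{mainRigid} and \ref{mainModifying} we may therefore assume that \emph{$R$ is complete and $k$ is uncountable and algebraically closed.}

Under this assumption we have the following form of the local Bertini theorem \cite{Fl}.

\begin{lem}\label{bertini}
Suppose $d\ge1$, and let countably many non-maximal primes be given. There is a nonzerodivisor $y\in\m$ outside these primes such that
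$$\dim\Sing(R/yR)\le\max\{\dim\Sing R-1,\,0\}.$$
\end{lem}

\begin{proof}
Let $U$ be the regular locus of $\Spec R$. On $U$, the rows of the Jacobian matrix of $I$ span a subbundle of rank $n-d$ of the trivial bundle of rank $n$. Let $Z\subseteq\Spec R[\lambda_1,\dots,\lambda_n]$ be the closure of its total space. The components of $Z$ are defined by primes of height $d$ lying over minimal primes of $R$. The prime $\m R[\lambda]$ also has height $d$, so it does not lie in $Z$. Hence some $g\in R[\lambda]$ vanishes on $Z$ and has nonzero image in $k[\lambda]$.

Let $a\in k^n$ be such that $g(a)$ is a unit, and put $y=\sum a_iz_i$. At every point of $U$ the vector $a$ lies outside the span of the rows of the Jacobian matrix. So $R/yR$ is regular along $U\cap V(y)$.

Add to the given primes the minimal primes of $R$ and the non-maximal generic points of $\Sing R$. Each of these primes contains $y$ only for $a$ in a proper linear subspace of $k^n$. Since $k$ is uncountable, we can choose $a$ so that $y$ avoids them all.
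\end{proof}

In particular, if $d\ge1$ and $\dim\Sing R\le1$, then $R$ satisfies the assumptions of Section \ref{relative} with $V=k[[y]]$ and $\pi=y$.

\begin{thm}\label{mainRigid}
Let $s\ge1$ be an integer with $\dim\Sing\widehat R\le s$. For each $e$, only finitely many $M\in\MCM(R)$ with $\mu(M)\le e$ satisfy one of the following conditions:
\begin{enumerate}
\item[(a)] $\Ext^i_R(M,M)=0$ for $1\le i\le s$;
\item[(b)] $M$ is rigid and $\depth\End_R(M)\ge s+2$.
\end{enumerate}
\end{thm}

\begin{proof}
If $d=0$ use Corollary \ref{artin}. If $d\ge1$ and $s=1$ use Theorem \ref{mainRelative}(1). We continue by induction on $s$.

Let $s\ge2$ and $d\geq1$, and suppose that $\cF$ is a countably infinite set of pairwise non-isomorphic modules as in the statement. Choose $y$ as in Lemma \ref{bertini}, outside the non-maximal associated primes of $\Ext^2_R(M,M)$ for all $M\in\cF$. Then $\dim\Sing\ol R\le s-1$.

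We claim that each $\ol M$ satisfies (a) or (b) over $\ol R$, with $s-1$ in place of $s$. For (a) this follows at once from \eqref{cut}. If $M$ satisfies (b), then \eqref{cut} gives
$$\End_{\ol R}(\ol M)=\ol{\End_R(M)},\qquad \Ext^1_{\ol R}(\ol M,\ol M)=(0:_{\Ext^2_R(M,M)}y).$$
The first module has depth at least $s+1\ge3$. The second has finite length by the choice of $y$, so it vanishes by Lemma \ref{depth}. This proves the claim.

By induction there are distinct $M,N\in\cF$ with $\ol M\cong\ol N$. Since $\ol M$ is rigid, \eqref{cut} and Nakayama's lemma give $\Ext^1_R(M,N)=0$. So the isomorphism lifts to a map $M\to N$. This map is bijective, because it is so modulo $y$ and $y$ is regular on $N$. That is a contradiction.
\end{proof}

Theorem A follows, and we turn to modifying modules. The last step of the next proof is a Lefschetz argument of the kind used for line bundles in \cite{Ko}.

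\begin{thm}\label{mainModifying}
Suppose that $\widehat R$ is normal and $d\ge3$. Let $\cF\subseteq\MCM(R)$ be a collection of modifying modules whose localizations at each prime of height at most two are isomorphic to one another. Then $\cF$ is finite.
\end{thm}

\begin{proof}
The hypotheses pass to $R'$, since normality here means that the singular locus has dimension at most $d-2$. By Lemma \ref{depth}, $H^0_\m(\Ext^1_R(M,M))=0$ for all $M\in\cF$. If $d=3$ we are done by Theorem \ref{mainRelative}(2).

Let $d\ge4$. We use induction, and suppose that $\cF$ is countably infinite, with pairwise non-isomorphic members. For $M,N\in\cF$, the set of primes $P$ with $M_P\not\cong N_P$ is closed of codimension at least three. So it contains only finitely many primes of height three. Choose $y$ as in Lemma \ref{bertini}, outside all these primes of height three, and outside the associated primes of $\Ext^1_R(M,M)$ for all $M\in\cF$.

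Then $\ol R$ is normal, and $\End_{\ol R}(\ol M)=\ol{\End_R(M)}$ by \eqref{cut}. So the $\ol M$ are modifying. They are isomorphic to one another at all primes of $\ol R$ of height at most two. By induction, $\ol M\cong\ol N$ for some distinct $M,N\in\cF$. Put $H=\Hom_R(M,N)$ and consider the sequence
$$0\to\ol H\to\Hom_{\ol R}(\ol M,\ol N)\to D\to0,\qquad D=(0:_{\Ext^1_R(M,N)}y).$$
It suffices to show that $D=0$, for then the isomorphism lifts and $M\cong N$.

Suppose $P$ is a minimal prime of the support of $D$. It contains $y$. If its height is at most three, then $M_P\cong N_P$, so $y$ is regular on $\Ext^1_R(M,N)_P$ and $D_P=0$. Thus $P$ has height at least four. Localize at $P$. Now $D$ has finite length, and $\Hom_{\ol R}(\ol M,\ol N)\cong\End_{\ol R}(\ol M)$ has depth at least three. Hence
$$H^1_P(\ol H)\cong D,\qquad H^2_P(\ol H)=0 .$$
The second equality shows that $y$ acts surjectively on $H^2_P(H)$.

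The module $H$ satisfies Serre's condition $(S_2)$, so $\depth H_Q+\dim R_P/Q\ge3$ for all primes $Q\subsetneq P$. By Grothendieck's finiteness theorem \cite[9.5.2]{BS}, $H^2_P(H)$ is finitely generated. It is therefore zero, by Nakayama's lemma. As $H^1_P(H)=0$ too, we get $H^1_P(\ol H)=0$. So $D=0$, a contradiction.
\end{proof}

Recall that for a reflexive module $M$ over a normal Cohen-Macaulay local ring $R$, the ring $\End_R(M)$ is a \emph{non-commutative crepant resolution} if it lies in $\MCM(R)$ and has global dimension $d$, see \cite{V,DH}.

\begin{cor}\label{nccr}
Let $R$ be a complete normal Cohen-Macaulay local ring of dimension at least $3$, containing a field and with perfect residue field. Fix an integer $r$.
\begin{enumerate}
\item If $R_P$ has finite Cohen-Macaulay type for all primes $P$ of height two, then there are only finitely many modifying modules of rank $r$ in $\MCM(R)$.
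\item Only finitely many reflexive modules of rank $r$ with a free summand define non-commutative crepant resolutions of $R$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Only finitely many primes of height at most two are singular, and these have height two. At each of them there are finitely many maximal Cohen-Macaulay modules of rank $r$. At the others such modules are free. So the modules in question fall into finitely many collections to which Theorem \ref{mainModifying} applies.

(2) Suppose that one such module $M$ exists. It is a summand of $\End_R(M)$, so it lies in $\MCM(R)$ and is modifying. Let $P$ have height two. By \cite[2.17]{IW}, $\End_{R_P}(M_P)$ has global dimension two, and its modules of depth two are projective. This applies to $\Hom_{R_P}(M_P,X)$ for every $X\in\MCM(R_P)$. Since $M_P$ is a generator, $X\in\add(M_P)$. Thus $R_P$ has finite Cohen-Macaulay type (see \cite[Theorem 2.2]{LW}), and (1) applies.
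\end{proof}

\begin{eg}
Let $R$ be the completed third Veronese subring of $\mathbb C[a,b,c]$, a Gorenstein isolated singularity of dimension three. Iyama and Yoshino \cite{IY} classified the indecomposable rigid modules in $\MCM(R)$, and there are infinitely many. They are modifying by \cite[Lemma 3.3]{DH}. So the multiplicity must be fixed in Theorem A, and the rank in Corollary \ref{nccr}(1).
\end{eg}

\end{document}
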